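# Column-Sparse Packing Below the LP Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** A packing integer program is $k$-column-sparse if every variable occurs in at most $k$ constraints. Brubach, Sankararaman, Srinivasan and Xu approximated such programs within $2k+o(k)$. We halve the leading constant with a deterministic $(1+\varepsilon)(k+1)$-approximation. For unit weights we find the optimal leading constant: ratio $k/2+O(\sqrt k)$ is achievable, and $(1/2-\varepsilon)k$ is not, unless $\mathsf{NP}\subseteq\mathsf{BPP}$. We also show that the natural LP has integrality gap exactly $2k-1$ for every $k\ge2$. For general weights, the optimal leading constant is left between $1/2$ and $1$.

## 1 Introduction

Column-sparse packing is a common generalization of set packing, knapsack and demand matching. A *$k$-column-sparse packing integer program* ($k$-CS-PIP) has the form
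$$\max\{w\cdot x:\ Ax\le \mathbf 1,\ x\in\{0,1\}^n\},$$
where $w\ge0$, the entries $a_{ij}$ lie in $[0,1]$, and every column has at most $k$ nonzero entries. We call the columns *items* and $a_{ij}$ the *size* of item $j$ in row $i$.

Bansal et al. [1] obtained ratio $ek+o(k)$ from a strengthened LP and showed that this LP has integrality gap at least $2k-1$. Brubach et al. [4] reached $2k+o(k)$, the best ratio known to us for general $k$. We go below the LP barrier, and we also locate the barrier exactly.

### 1.1 Preliminaries and Main Results

Let $C(j)=\{i:a_{ij}>0\}$. Let $\mathcal P=\{x\in[0,1]^n:Ax\le\mathbf 1\}$, and let $\mathcal P_I$ be the convex hull of its integer points. We write $|I|$ for the input length and $u_+=\max(u,0)$.

**General weights.** Our main result improves Theorem 1 of [4] by a factor of two.

**Theorem 1.** *For every $\varepsilon>0$, $k$-CS-PIP has a deterministic $(1+\varepsilon)(k+1)$-approximation algorithm with running time $n^{O(1/\varepsilon^2)}\operatorname{poly}(|I|)$.*

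For fixed $k$ this gives ratio $k+1+\varepsilon$ in polynomial time.

**Unit weights.** Here we gain a second factor of two and show that it is the last one.

**Theorem 2.** *For every integer $\ell\ge10$, unit-weight $k$-CS-PIP has a deterministic algorithm with ratio $k/2+O(k/\ell+\ell)$ and running time $n^{\ell^{O(\ell)}}\operatorname{poly}(|I|)$. For fixed $k$, this gives ratio $k/2+O(\sqrt k)$ in polynomial time.*

**Theorem 3.** *For every $\varepsilon>0$ and all sufficiently large $k$, unit-weight $k$-CS-PIP has no polynomial-time $(1/2-\varepsilon)k$-approximation unless $\mathsf{NP}\subseteq\mathsf{BPP}$.*

The previous hardness factor, $(1/4-\varepsilon)k$, was inherited from $k$-set packing, for which it is tight [9]. Thus unequal sizes make the problem provably harder.

**The natural LP.** Parekh [14] proved the case $k=2$ of the next theorem. He also proved a bound of $2k$ when the nonzero entries of each column are equal before the rows are scaled, and he left general $k$-CS-PIP open.

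**Theorem 4.** *For every $k\ge2$, the integrality gap of $\max\{w\cdot x:x\in\mathcal P\}$ is exactly $2k-1$. A solution within this factor of the LP optimum can be found deterministically in time $\operatorname{poly}(|I|)$.*

The strengthened LP of [1,4] has the same gap. All our results concern linear objectives.

We use two tools throughout.

**Random layouts.** View row $i$ as a circle whose circumference $r_i$ is its capacity, initially $1$. A *layout* of a feasible set gives its items consecutive half-open arcs of lengths $a_{ij}$ in each row. In a *random layout*, each circle is then rotated independently and uniformly. Every single item is then *uniformly placed*: its arcs have independent uniform positions. A uniform arc of length $a$ meets a fixed arc of length $a'$ with probability $\min(1,(a+a')/r_i)$. Accordingly, define
$$c(j,j')=\sum_{i\in C(j)\cap C(j')}(a_{ij}+a_{ij'}).$$

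**Lemma 5.** *For $x\in\mathcal P$ and $d\ge0$, $\ \sum_{j,j'}x_jx_{j'}\,c(j,j')\min(d_j,d_{j'})\le2k\sum_jx_jd_j$.*

*Proof.* We have $(a_{ij}+a_{ij'})\min(d_j,d_{j'})\le a_{ij}d_{j'}+a_{ij'}d_j$. So row $i$ contributes at most $2\sum_{j:\,i\in C(j)}x_jd_j$. Sum over the rows. ∎

**Round or cut.** The next lemma is standard [5]; its proof is in the appendix.

**Lemma 6.** *Suppose a procedure, given $x\in\mathcal P$, returns either a feasible set of weight at least $(w\cdot x-\varepsilon w_{\max})/\rho$, or an inequality that is valid for $\mathcal P_I$ and violated by $x$. Then $\operatorname{poly}(|I|,1/\varepsilon)$ calls suffice to find a feasible set of weight at least $(1-3\varepsilon)\mathrm{OPT}/\rho$.*

### 1.2 Our Techniques

**Local search on many solutions at once.** Berman's squared-weight local search [3] gains a factor of two for set packing. It relies on each item blocking only few compatible items, whereas here one item can block arbitrarily many. We therefore maintain many solutions and give each item a quota proportional to $x_j$. The search uses the squares of the *unfilled quotas*, and ignores the weights. The quotas make the blocking relation symmetric on average, so Lemma 5 can replace a degree bound.

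**A quadratic potential with residual capacities.** Theorem 2 adapts the potential and the descent that Hajiaghayi and Mittal [9] introduced for set packing. The new ingredient is a family of soft conflicts, defined by random layouts, that behaves well as capacities shrink.

**Paying for half of the pairs.** The framework for Theorem 3 is from [9,10], and encoding labels as affine maps is from [9]. We use a one-sided gadget with sizes $1$ and nearly $0$. Arranged along a tournament, it charges each pair of tests to only one of the two.

**Vertices of the LP.** Theorem 4 uses the fractional local ratio method [2] at a vertex, as Chan and Lau [6] did for hypergraph matching. The main work is to find a suitable item when the sizes are arbitrary.

### 1.3 Other Related Work

Pritchard and Chakrabarty [16] gave an $O(k^2)$-approximation for $k$-CS-PIP. For the special case of $k$-hypergraph demand matching, the best previous ratio was $2k$ [14,15]; Theorem 1 improves it for $k\ge2$. Pan and Goemans [13] achieve ratio $k$ for that problem if capacities may be violated. For demand matching in graphs, Goemans and Pan [7] obtain $2.914+\varepsilon$, which our results do not improve. Hardness linear in $k$ was first shown by Lee, Svensson and Thiery [11].

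### 1.4 Outline

Sections 2–5 prove Theorems 1–4, in order. Section 6 lists open problems. Appendix A contains the technical lemmas.

## 2 General Weights

### 2.1 Algorithm

Let $1/\varepsilon\ge10$ be an integer, and set
$$t=\varepsilon^{-2},\qquad \rho=\frac{k+1}{1-2\varepsilon},\qquad N=\lceil9\rho^2n^3/\varepsilon^3\rceil .$$
Call item $j$ *wide* if $\sum_ia_{ij}\ge1/2$, and *narrow* otherwise. Wide items have $c(j,j)\ge1$.

**Moves.** Give the wide items integer *values* $v_j\ge0$, and put $u_j=v_j^2$. Let $S$ be a feasible set of wide items with positive values. A *move* chooses a feasible set $T$ of at most $t$ wide items with positive values, and optionally one item $s\in S$. Let $S_0=S\setminus(T\cup\{s\})$. For each row $i$ separately, find a set $R_i\subseteq S_0$ that minimizes $u(R_i)$ subject to $(S_0\setminus R_i)\cup T$ satisfying row $i$. The move replaces $S$ by $(S_0\setminus\bigcup_iR_i)\cup T$, and it is *improving* if it increases $u(S)$.

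Our values are at most $N$, so the knapsack dynamic program finds each $R_i$ in polynomial time.

**Credits.** For $p,q\ge0$ define
$$\kappa(p,q)=\begin{cases}2q^2/p&q<p/2,\\ \min(p,q)&p/2\le q\le2p,\\ 2p-2p^2/q&q>2p.\end{cases}$$
This function is nonnegative and $2$-Lipschitz in each argument, and
$$\kappa(p,q)+\kappa(q,p)=2\min(p,q).\tag{1}$$
With a pair $(S,v)$ we associate the inequality
$$\sum_{j\text{ wide}}x_j\Big[(2-2\varepsilon)v_j-\sum_{s\in S}c(j,s)\kappa(v_j,v_s)\Big]\le2\sum_{s\in S}v_s.\tag{2}$$

**Algorithm 1** (input $x\in\mathcal P$).

1. Set quotas $m_j=\lfloor Nx_j/\rho\rfloor$ and $S_1=\dots=S_N=\emptyset$. At all times, let $d_j=m_j-|\{r:j\in S_r\}|$ and $v^r_j=d_j+\mathbf 1[j\in S_r]$.
2. While some $S_r$ has an improving move for the values $v^r$, make that move.
3. If $x$ violates (2) for some pair $(S_r,v^r)$, return that inequality.
4. Add each narrow item $j$, in turn, to $m_j$ of the sets, keeping them feasible. Return the set of largest $w$-weight.

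A move inserts only items with $v^r_j\ge1$, so no quota is ever exceeded.

### 2.2 Analysis

We need three lemmas, which are proved after the theorem.

**Lemma 7.** *If $S$ has no improving move for $v$, then (2) is valid for $\mathcal P_I$.*

**Lemma 8.** *If Step 4 is reached, then $d_j\le2\sqrt{nN/\varepsilon}$ for every wide item $j$.*

**Lemma 9.** *Step 4 can always be carried out.*

*Proof of Theorem 1.* Let $\Psi=\sum_j\sum_{l=1}^{d_j}l^2\le nN^3$. When the other sets are fixed, $v^r$ does not depend on $S_r$, and $\Psi$ equals a constant minus $\sum_{j\in S_r}(v^r_j)^2$. Each improving move therefore lowers $\Psi$ by at least $1$, and Step 2 takes time $n^{O(t)}\operatorname{poly}(|I|,1/\varepsilon)$.

An inequality returned in Step 3 is valid by Lemma 7. Otherwise, by Lemmas 8 and 9, the fraction of the sets that contain item $j$ is at least
$$\frac{x_j}\rho-3\sqrt{\frac n{\varepsilon N}}\ge\frac{x_j-\varepsilon/n}\rho.$$
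The average weight of the sets is then at least $(w\cdot x-\varepsilon w_{\max})/\rho$. Lemma 6 gives ratio $\rho/(1-3\varepsilon)$, and we rescale $\varepsilon$. ∎

**Proof of Lemma 7.** It suffices to check (2) at a feasible set $O$ of wide items with positive values, since $\kappa(0,q)=0$.

Fix a layout of $S$ and take a random layout of $O$. Form a bipartite multigraph between $O$ and a disjoint copy of $S$. For distinct items $j\in O$ and $s\in S$, add one edge for each row in which their arcs meet. For $j\in O\cap S$, add one edge between the two copies of $j$. The expected number of edges $js$ is at most $c(j,s)$; for $j=s$ this uses wideness.

Fix the outcome. For $T\subseteq O$ with $|T|\le t$ and for $s\in S$, we claim that
$$u(T)\le u_s+\sum_{\text{edges }js':\ j\in T,\ s'\ne s}u_{s'}.\tag{3}$$
Indeed, the move $(T,s)$ is not improving, so
$$u(T)\le u_s+u\big((S\cap T)\setminus\{s\}\big)+\sum_iu(R_i).$$
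The edges between two copies of an item pay for the middle term. The items of $S_0$ whose arcs in row $i$ meet arcs of $T$ are a candidate for $R_i$, so the edges from row $i$ pay for $u(R_i)$. This proves (3). The same argument with $T=\{j\}$ and no item $s$ shows that every $j\in O$ has an edge.

Let $s(j)$ be a neighbor of $j$ of largest value, and put
$$g_j=u_j+u_{s(j)}-\sum_{\text{edges }js'}u_{s'}.$$
By Lemma A.1,
$$2v_j-\sum_{\text{edges }js'}\kappa(v_j,v_{s'})\le\frac{2(g_j)_+}{v_{s(j)}}.\tag{4}$$

Let $T_s=\{j:s(j)=s,\ g_j>\varepsilon^2u_s\}$. By (3), the numbers $g_j$ sum to at most $u_s$ over any subset of $T_s$ of size at most $t$. Hence $|T_s|<t$, and the right sides of (4) sum to at most $2v_s$ over $T_s$.

Every other item has $(g_j)_+\le\min(v_j^2,\varepsilon^2v_{s(j)}^2)\le\varepsilon v_jv_{s(j)}$, so its right side is at most $2\varepsilon v_j$. Summing (4) over $O$ and taking expectations gives (2). ∎

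**Proof of Lemma 8.** All sums below range over wide items. Average (2) over the $N$ pairs $(S_r,v^r)$. We have $d_j\le v^r_j\le d_j+1$, and item $s$ lies in at most an $x_s/\rho$ fraction of the sets. Therefore
$$(2-2\varepsilon)\sum_jx_jd_j\le\frac1\rho\sum_sx_s\Big[2d_s+2+\sum_jx_jc(j,s)\big(\kappa(d_j,d_s)+4\big)\Big].$$
By (1) and symmetry, $\kappa(d_j,d_s)$ may be replaced by $\min(d_j,d_s)$ in the double sum. Apply Lemma 5 to $d$ and to the all-ones vector. The right side is then at most
$$\frac{2k+2}\rho\sum_jx_jd_j+\frac{(8k+2)n}\rho\le(2-4\varepsilon)\sum_jx_jd_j+8n .$$
Thus $\sum_jx_jd_j\le4n/\varepsilon$. Since $d_j\le Nx_j$, we get $d_j^2\le4nN/\varepsilon$. ∎

**Proof of Lemma 9.** This is an iterative packing step in the sense of [14]. Just before $j$ is added, the total load of row $i$ over all $N$ sets is at most $(N/\rho)(1-a_{ij}x_j)$. A set in which row $i$ has no room for $j$ has load greater than $1-a_{ij}$. The number of such sets is therefore at most
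$$\frac N\rho\cdot\frac{1-a_{ij}x_j}{1-a_{ij}}\le\frac N\rho\big(1+2a_{ij}(1-x_j)\big).$$
Summing over $i\in C(j)$, at most $(N/\rho)(k+1-x_j)\le N-m_j$ sets have no room for $j$. ∎

## 3 Unit Weights

### 3.1 Algorithm

Put $\varepsilon=1/\ell$, $\delta=1/(2k+1+\ell)$ and $t=2\ell$. The algorithm maintains a feasible set $S$, its residual capacities $r_i$, and numbers $\lambda_j,\zeta_j\in[0,1]$. We write
$$y_j=\lambda_jx_j,\qquad z_j=\varepsilon y_j\zeta_j.$$
An item is *live* if $\lambda_j>0$, and all sums in this section range over live items. A set of live items is *admissible* if it fits into the residual capacities. Live items will lie outside $S$ and will be admissible on their own.

**The potential.** Row $i$ is now a circle of circumference $r_i$. Two placed items *clash* if they are the same item or if their arcs meet in some row. Let $K_{jf}$ be the probability of a clash when $j$ and $f$ are placed uniformly and independently. Thus $K_{jj}=1$, and for $j\ne f$,
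$$K_{jf}=1-\prod_{i\in C(j)\cap C(f)}\Big(1-\frac{a_{ij}+a_{if}}{r_i}\Big)_+.$$
Define
$$\Phi=2\sum_jz_j-\sum_{j,f}K_{jf}z_jz_f-\sum_jz_j\zeta_j,\qquad L_j=\sum_fK_{jf}z_f,\qquad g_j=L_j+\zeta_j.$$

**Committing a set.** Let $P$ be admissible, with total size $p_i$ in row $i$, and fix a layout of $P$. A placed item is *hit* if it clashes with an item of $P$, and it *survives* otherwise. A uniformly placed item $j$ survives with probability $\sigma_j=\sigma_j(P)$. This is $0$ if $j\in P$, and otherwise
$$\sigma_j=\prod_{i\in C(j):\,p_i>0}\Big(1-\frac{p_i+a_{ij}}{r_i}\Big)_+.$$
To *commit* $P$, add it to $S$, subtract $p_i$ from each $r_i$, and multiply each $\lambda_j$ by $\sigma_j$. Let $K'$ be the resulting clash matrix, with entries $0$ for items that are no longer live. Define
$$M(P)=\sum_jz_j(1-\sigma_j),\qquad o_j=\sum_fz_f\sigma_f\big(K_{jf}-\sigma_jK'_{jf}\big).$$

**Algorithm 2** (input $x\in\mathcal P$).

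1. Set $S=\emptyset$, $\lambda_j=1$ and $\zeta_j=\ell\delta$ for all $j$.
2. Set $\lambda_j=0$ for every item with $y_j<\varepsilon\delta/n$. If no item is live, return $S$.
3. Repeat while possible: raise $\zeta_j$ by $\delta$ for a live item with $g_j<1-2\delta$, or lower $\zeta_j$ by $\delta$ for a live item with $g_j>1+2\delta$ and $\zeta_j>0$.
4. Let $\tau_s$ be the minimum of $M(Q)/|Q|$ over nonempty admissible $Q$ with $|Q|\le t^s$. Choose $s\in\{0,\dots,\ell+2\}$ with $\tau_{s+1}\ge\tau_s-\varepsilon$, and let $P$ attain $\tau_s$. Put $\alpha_j=\big((\tau_{s+1}-\varepsilon)(1-\sigma_j)-o_j\big)_+$.
5. If $x$ violates
$$\sum_j\lambda_j\alpha_jx_j\le M(P),\tag{5}$$
return this inequality, with its coefficients frozen. Otherwise commit $P$ and go to Step 2.

Step 4 is well defined. After Step 3, every live item has $g_j>0$, so some item has $z_j>0$. For that item $M(\{j\})=L_j\le1+2\varepsilon$. Hence $1+2\varepsilon\ge\tau_0\ge\tau_1\ge\dots\ge0$, and a suitable $s$ exists.

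### 3.2 Analysis

**Lemma 10.** *Inequality (5) is valid for $\mathcal P_I$.*

**Lemma 11.** *If (5) holds, committing $P$ lowers $\Phi$ by at most $\frac14(1+5\varepsilon)^2|P|$.*

*Proof of Theorem 2.* Let $X=\sum_jx_j$. Initially $z=\delta x$, and $K_{jf}\le c(j,f)$ for $j\ne f$. By Lemma 5,
$$\Phi\ge2\delta X-\delta^2(2k+1)X-\delta^2\ell X=\delta X.$$
Step 2 lowers $\Phi$ by at most $2z_j$ per removed item, hence by at most $\varepsilon\delta$ over the whole run. In Step 3, changing $\zeta_j$ by $\pm\delta$ changes $\Phi$ by
$$\varepsilon y_j\big(\pm2\delta(1-g_j)-\delta^2(1+\varepsilon y_j)\big)\ge2\varepsilon y_j\delta^2\ge2\varepsilon^2\delta^3/n.$$
We always have $\Phi\le2n$, and by Lemma 11 the total decrease of $\Phi$ is $O(n)$. So there are polynomially many such changes. There are at most $n$ commitments, so all numbers have polynomial length. Step 4 enumerates sets of size at most $t^{\ell+3}$.

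If a set $S$ is returned, then $\Phi=0$ at the end, so
$$\delta X\le\tfrac14(1+5\varepsilon)^2|S|+\varepsilon\delta .$$
With Lemmas 6 and 10, the ratio is at most
$$\frac{(1+5\varepsilon)^2(2k+1+\ell)}{4(1-3\varepsilon)}=\frac k2+O\Big(\frac k\ell+\ell\Big).\qquad∎$$

**Proof of Lemma 10.** We proceed in three parts.

*Part 1: two survivors clash with probability at least $K'_{jf}$.* This is clear for $j=f$, so let $j\ne f$. Conditioned on both items surviving, the rows remain independent, and rows with $p_i=0$ are unaffected. In a common row with $p_i>0$, the two arcs, of lengths $a$ and $a'$, are uniform in a segment of length $r'=r_i-p_i$. They are disjoint with probability
$$\frac{(r'-a-a')_+^2}{(r'-a)(r'-a')}\le\frac{(r'-a-a')_+}{r'}.$$
The right side is the corresponding probability on the new circle, which proves Part 1.

For a placed item $j$, let
$$\operatorname{out}(j)=\sum_fz_f\Pr[\text{a uniformly placed }f\text{ survives and clashes with }j].$$
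If $j$ is uniformly placed, it clashes with any fixed placement of $f$ with probability $K_{jf}$. So by Part 1,
$$\mathbb E\big[\mathbf 1[j\text{ is hit}]\operatorname{out}(j)\big]\le\sum_fz_f\big(\sigma_fK_{jf}-\sigma_j\sigma_fK'_{jf}\big)=o_j.\tag{6}$$

*Part 2: every admissible $O$ has $\sum_{j\in O}\alpha_j\le M(P)$.* Take a random layout of $O$, and write $\tau'=\tau_{s+1}$. Let $Q\subseteq O$ have size at most $t^{s+1}$, with its arcs inherited from $O$.

Among disjoint arcs of a given total length, consecutive arcs are the least likely to meet a uniform arc. So a uniformly placed $f$ clashes with $Q$ with probability at least $1-\sigma_f(Q)$. Splitting this event according to whether $f$ is hit by $P$ gives
$$\tau'|Q|\le M(Q)\le M(P)+\sum_{j\in Q}\operatorname{out}(j).\tag{7}$$
Let $Q^*$ consist of the hit items of $O$ with $\tau'-\operatorname{out}(j)>\varepsilon$. Since $M(P)\le(1+2\varepsilon)t^s<\varepsilon t^{s+1}$, inequality (7) shows that $|Q^*|<t^{s+1}$. Applying (7) to $Q^*$ itself gives
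$$\sum_{j\in O}\mathbf 1[j\text{ is hit}]\big(\tau'-\varepsilon-\operatorname{out}(j)\big)_+\le M(P).$$
Take expectations, and use (6) and the convexity of $u\mapsto u_+$.

*Part 3: returning to the original capacities.* Let $O$ be any feasible set. We maintain a random admissible set $O'\subseteq O$ with $\Pr[j\in O']=\lambda_j$ for each $j\in O$, starting from $O'=O$. In Step 2, we delete the removed items from $O'$. At a commitment, we take a random layout of $O'$ and keep the survivors. They fit into the new capacities, and each item is kept with probability $\sigma_j$.

Part 2 applied to $O'$ gives $\sum_{j\in O}\lambda_j\alpha_j\le M(P)$, which is (5) at $O$. ∎

**Proof of Lemma 11.** Write $M=M(P)$. Committing $P$ replaces $z_j$ by $\sigma_jz_j$ and $K$ by $K'$. We have
$$\sum_jz_jo_j=\sum_fz_f\sigma_fL_f-\sum_{j,f}z_jz_f\sigma_j\sigma_fK'_{jf}.$$
So the decrease of $\Phi$ equals
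$$2M-\sum_jz_j(1-\sigma_j)g_j-\sum_jz_jo_j\le(1+2\varepsilon)M-\sum_jz_jo_j,$$
where we used $g_j\ge1-2\varepsilon$.

Since $z_j\le\varepsilon y_j$, inequality (5) gives $\sum_jz_j\alpha_j\le\varepsilon M$. Hence
$$\sum_jz_jo_j\ge(\tau_{s+1}-2\varepsilon)M\ge(\tau_s-3\varepsilon)M .$$
As $M=\tau_s|P|$, the decrease is at most $\tau_s(1+5\varepsilon-\tau_s)|P|\le\frac14(1+5\varepsilon)^2|P|$. ∎

## 4 Hardness of Approximation

A *two-prover game* is a distribution over constraints, each involving one left and one right variable. Its value is the largest probability that a labeling satisfies a random constraint.

**Theorem 12** (Minzer and Zheng [12]). *For every $\varepsilon>0$ and every sufficiently large power of two $R$, it is NP-hard to distinguish games with alphabet size $R$ and value at least $1-\varepsilon$ from those with value at most $R^{-(1-\varepsilon)}$.*

Fix $\varepsilon\le1/8$. Given a large $k$, put $d=\lfloor k/(1+2\varepsilon)\rfloor$ and $d'=\lfloor(1+\varepsilon)d\rfloor$. Let $R$ be the least power of two with $R\ge(2d)^{1/\varepsilon}$. Below, $o(1)$ refers to $d\to\infty$.

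### 4.1 Reduction

**Bounding the degree.** This step follows [9,10]. Let the game have $V$ variables, and let $\pi(v)$ be the probability that a random constraint involves $v$. Put $M=\lceil V/\varepsilon\rceil$. Make $\lceil M\pi(v)\rceil$ copies of each variable $v$, so there are at most $(2+\varepsilon)M$ copies in all.

Draw $dM$ independent *tests*, each consisting of a random constraint and uniformly random copies of its two variables. Delete every test that involves a copy lying in more than $d'$ tests.

**The gadget.** Let $s=\lceil4/\varepsilon\rceil$. Choose a prime $p$ between $\frac12d^{1/(2s)}$ and $d^{1/(2s)}$, and put $q=p^s\le\sqrt d$. There are $q^{s+1}$ affine maps $\mathbb F_p^s\to\mathbb F_p^s$, which is at least $R$ for large $d$. We identify the labels with distinct such maps.

The rows of a gadget are the pairs $(X,g)$, where $X$ is a point or an axis-parallel line of $\mathbb F_p^s$ and $g:X\to\mathbb F_p^s$ is affine. For a label $\phi$ and a point $u$, define
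$$T(\phi)=\{(X,\phi|_X):X\text{ a point or an axis-parallel line}\},$$
$$B(u,\phi)=\{(\{u\},g):g(u)\ne\phi(u)\}\ \cup\ \{(X,g):X\ni u\text{ a line},\ g(u)=\phi(u),\ g\ne\phi|_X\}.$$
Then $|T(\phi)|=(1+s/p)q$ and $|B(u,\phi)|\le(s+1)q$.

**The program.** For each copy of a variable, split its tests into $D=\lceil d'/q\rceil$ blocks of at most $q$ tests, indexed by $\mathbb Z_D$. Give each block its own gadget, and assign distinct points to the tests in the block.

Create one item for each test and each pair of labels that satisfies it. Consider either endpoint of the test. Suppose that the item gives it label $\phi$, and that the test has point $u$ in block $b$ there. The item then has

- size $1$ in the rows $B(u,\phi)$ of gadget $b$;
- size $1/d'$ in the rows $T(\phi)$ of gadgets $b,b+1,\dots,b+\lfloor D/2\rfloor$.

The number of nonzero entries in a column is at most
$$2\big[(s+1)q+(D/2+1)(1+s/p)q\big]\le(1+\varepsilon+o(1))d\le k.$$

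### 4.2 Analysis

**Lemma 13.** *The optimum of the program equals the largest number of remaining tests that one labeling of the copies satisfies.*

*Proof of Theorem 3.* Suppose the game has value at least $1-\varepsilon$. Each copy has expected degree at most $d$, so by Chebyshev's inequality a given test is deleted with probability $o(1)$. By Markov's inequality, with probability at least $3/4$ some labeling satisfies at least $(1-5\varepsilon)dM$ remaining tests.

Suppose instead that the value is at most $R^{-(1-\varepsilon)}$. A labeling of the copies defines a randomized labeling of the game, so it satisfies a random test with probability at most $R^{-(1-\varepsilon)}$. Let $Y=\lceil(2+8\varepsilon)M\rceil$. The probability that some labeling satisfies $Y$ tests is at most
$$R^{(2+\varepsilon)M}\,(edM/Y)^Y\,R^{-(1-\varepsilon)Y}\le R^{(2+\varepsilon)M-(1-2\varepsilon)Y}\le R^{-\varepsilon M}.$$

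By Lemma 13, the gap between the two cases is at least $(1-5\varepsilon)d/(2+8\varepsilon)=(1/2-O(\varepsilon))k$. ∎

**Proof of Lemma 13.** Fix a label $\phi$. The sets $B(u,\phi)$ are disjoint from $T(\phi)$. They are also disjoint from each other, because an affine map on a line is determined by two of its values. So the items that agree with one labeling form a feasible set: each row contains either a single item of size $1$ or at most $d'$ items of size $1/d'$.

Conversely, let $\phi\ne\phi'$. We claim that $B(u,\phi)$ meets $T(\phi')$ for every $u$. If $\phi(u)\ne\phi'(u)$, both sets contain $(\{u\},\phi'|_{\{u\}})$. Otherwise $\phi$ and $\phi'$ differ on some axis-parallel line $X$ through $u$, and both sets contain $(X,\phi'|_X)$.

Now take two items that give different labels to the same copy. For any two blocks, equal or not, one lies at most $\lfloor D/2\rfloor$ steps after the other. So the two items have sizes $1$ and $1/d'$ in some common row, and they cannot both be chosen. A feasible set therefore agrees with one labeling, and it contains at most one item per test. ∎

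## 5 The Natural LP

### 5.1 Algorithm

Let $\beta(a,a')=\min(1,a'/(1-a))$, with $\beta(1,a')=1$. For $j'\ne j$, put
$$b(j,j')=\sum_{i\in C(j)\cap C(j')}\beta(a_{ij},a_{ij'}),$$
and put $b(j,j)=1$.

**Lemma 14.** *Let $k\ge2$, and let $x$ be a vertex of $\mathcal P$ with all coordinates positive. Then some item $j$ has $\sum_{j'}b(j,j')x_{j'}\le2k-1$.*

**Algorithm 3** (input $w$).

1. Delete the items of nonpositive weight. If none remain, return $\emptyset$.
2. Compute an optimal vertex $x$ of the LP, and delete the items with $x_j=0$.
3. Choose $j$ as in Lemma 14, and set $w'_{j'}=w_jb(j,j')$ for all $j'$.
4. Recurse on $w-w'$. Add $j$ to the resulting set if it fits.

### 5.2 Analysis

*Proof of Theorem 4.* Item $j$ is deleted in the recursive call, so the depth is at most $n$. The numbers $b(j,j')$ depend only on $A$, so the weights keep polynomial length.

Let $S$ be the output. If $j\notin S$, then some row $i\in C(j)$ has load greater than $1-a_{ij}$, so $\sum_{j'\in S}b(j,j')\ge1$. Thus in all cases
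$$w'(S)\ge w_j\ge\frac{w'\cdot x}{2k-1}.$$
By induction, $(w-w')(S)\ge(w-w')\cdot x/(2k-1)$. Adding the two bounds proves the upper bound.

The lower bound is the example of [1]. Index the rows and the unit-weight items by $\mathbb Z_{2k-1}$. Let $a_{ii}=1$ and $a_{i,i+1}=\dots=a_{i,i+k-1}=\eta$, with all other entries $0$. No two items fit together, but $x_j=1-k\eta$ is feasible, also for the strengthened LP. Let $\eta\to0$. ∎

**Proof of Lemma 14.** Suppose that $\sum_{j'}b(j,j')x_{j'}>2k-1$ for every $j$. If $a_{ij}<1$, the other items in row $i$ contribute to this sum at most
$$\frac{1-a_{ij}x_j}{1-a_{ij}}=1+(1-x_j)\frac{a_{ij}}{1-a_{ij}}.\tag{8}$$
If $x_j=1$, every row contributes at most $1$; a row with $a_{ij}=1$ then contains no other item. The sum would be at most $k+1\le2k-1$. Hence all coordinates of $x$ lie in $(0,1)$, and at least $n$ rows are tight.

Every tight row contains at least two items. If $k=2$, it follows that every nonempty row contains exactly two items, and the sum is at most $3$. These first steps are as in [14]. From now on, let $\mu=k-1\ge2$.

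Define
$$s_j=\sum_ia_{ij},\qquad F_j=\sum_i(2a_{ij}-1)_+,\qquad H_j=\sum_i\beta(a_{ij},a_{ij}).$$
Multiply the assumed inequality for $j$ by $x_j$, sum over $j$, and apply Lemma A.2 to each row, subtracting its diagonal terms. This gives
$$(2k-1)\sum_jx_j<\sum_j\big(x_j^2+2kx_j-x_jF_j-x_j^2H_j\big).$$
The tight rows give $\sum_jx_js_j\ge n$. Together these imply
$$\sum_j\Big[\mu x_j(F_j-1)+\mu x_j^2(H_j-1)+2(1-x_js_j)\Big]<0.\tag{9}$$

On the other hand, by (8) and our assumption, every item $j$ either has an entry equal to $1$ or satisfies
$$\sum_i\frac{a_{ij}}{1-a_{ij}}>1+\frac{\mu-1}{1-x_j}.$$
By Lemma A.3, every term of (9) is then nonnegative, a contradiction. ∎

## 6 Conclusion and Open Problems

We have determined the integrality gap of the natural LP for every $k\ge2$, and the optimal leading constant for unit weights. For general weights we fall short of a tight result: Theorems 1 and 3 place the constant in $[1/2,1]$. We conjecture that it is $1/2$. The obstacle to extending Section 3 is that one heavy item can block an unbounded number of light items, which cannot be examined by enumerating sets of bounded size.

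It is also open whether Theorem 1 extends to submodular objectives, as the algorithm of [4] does.

## A Technical Lemmas

**Proof of Lemma 6.** Every single item is feasible, so $\mathrm{OPT}\ge w_{\max}$. Try the values $W=(1-\varepsilon)^i\sum_jw_j$ for $1\le i\le O(\varepsilon^{-1}\log(n+1))$. One of them lies in $[(1-\varepsilon)^2\mathrm{OPT},(1-\varepsilon)\mathrm{OPT}]$.

For that value, $\{x\in\mathcal P_I:w\cdot x\ge W\}$ contains the simplex $(1-\varepsilon)\mathbf 1_O+\varepsilon\operatorname{conv}(0,e_1,\dots,e_n)$, where $O$ is an optimal set. This simplex has volume $\varepsilon^n/n!$.

Run the ellipsoid method [8]. Separate a query point by the constraints of $\mathcal P$ and by $w\cdot x\ge W$, and call the procedure if all of these hold. By the volume bound, the procedure returns a set within polynomially many steps. This set has weight at least $(W-\varepsilon w_{\max})/\rho\ge(1-3\varepsilon)\mathrm{OPT}/\rho$. Output the best set found over all $W$. ∎

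**Lemma A.1.** *Let $p>0$ and $q_1\ge\dots\ge q_h>0$ with $h\ge1$. Put $g=p^2-\sum_{i\ge2}q_i^2$. Then $2p-\sum_i\kappa(p,q_i)\le2g_+/q_1$.*

*Proof.* By homogeneity, take $p=1$. For $q\le1$ we have
$$\kappa(1,q)=\min(q,2q^2)\ge\frac{2q^2}{1+q^2}\ge q^2 .$$
If $q_1\le1$, the left side is at most
$$2-\frac{2\sum_iq_i^2}{1+q_1^2}=\frac{2g}{1+q_1^2}\le\frac{g_+}{q_1}.$$
If $q_1>1$, the left side equals $\theta-\sum_{i\ge2}\kappa(1,q_i)$, where $\theta=\min(1,2/q_1)$. This is nonpositive if $q_2\ge1$. Otherwise it is at most $\theta-\sum_{i\ge2}q_i^2\le\theta g\le 2g_+/q_1$. ∎

**Lemma A.2.** *If $x\ge0$, $a_j\in(0,1]$ and $\sum_ja_jx_j\le1$, then*
$$\sum_{j,j'}x_jx_{j'}\beta(a_j,a_{j'})\le\sum_jx_j\big(2-(2a_j-1)_+\big).$$

*Proof.* Let the items of size greater than $1/2$ have total $x$-value $B$ and $x$-weighted mean size $b$. Let the other items have total $x$-value $U$ and mean size $a$. For an empty class, take the mean to be $1/2$. Put $\gamma=2b-1$ and $\alpha=1-2a$.

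We have $\beta(u,u')\le\min(1,u+u')$, and $\beta(u,u')\le u'(1+2u)$ when $u\le1/2$. So the left side is at most
$$B^2+a(1+2a)U^2+2BU\min(1,a+b).$$
Since $bB+aU\le1$, the right side is at least $(bB+aU)\big(2U+(2-\gamma)B\big)$. The second expression minus the first equals
$$(1-b)\gamma B^2+a\alpha U^2-\theta BU,\qquad\text{where }\theta=a\gamma-2(a+b-1)_+.$$

We claim that $\theta\le\min(a\alpha,(1-b)\gamma)$. If $a+b\le1$, this follows from $\gamma\le\alpha$ and $a\le1-b$. If $\eta=a+b-1>0$, then $\theta=a\alpha-2\eta(1-a)=(1-b)\gamma-\eta(2-\gamma)$. The difference is therefore at least $\theta_+(B^2+U^2-BU)\ge0$. ∎

**Lemma A.3.** *Let $\mu\ge2$, $0<x<1$ and $a_1,\dots,a_{\mu+1}\in[0,1]$. Put $f_i=(2a_i-1)_+$ and $h_i=\beta(a_i,a_i)$, and let $s,F,H$ be the sums of the $a_i$, $f_i$, $h_i$, respectively. Suppose that some $a_i=1$, or that*
$$G:=\sum_i\frac{a_i}{1-a_i}>1+\frac{\mu-1}{1-x}.$$
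*Then $E:=\mu x(F-1)+\mu x^2(H-1)+2(1-xs)\ge0$.*

*Proof.* Write $y=1-x$ and $t=\mu x\ge2x$.

First suppose that all $a_i\le1/2$. Then $F=0$, $H=G$ and $s\le(\mu+1)/2$. Hence
$$E\ge\frac{t^2}{2y}-2t+2-x\ge2-2y-x=x>0.$$

Now suppose that some $a_i>1/2$, so that $h_i=1$. Write $H=1+\mu\eta$ with $\eta\in[0,1]$, and put $\varphi=1-F<1$. Every entry satisfies $a_i=f_i/2+h_i/(1+h_i)$. By concavity,
$$s\le1-\frac\varphi2+\frac{\mu\eta}{1+\eta}.$$
Put $P=t\eta$ and $Z=(\mu-1)x\varphi$. Using $2/(1+\eta)\le2-\eta$, we get
$$E\ge2y-Z+P(t+\eta-2).$$

We claim that $Z\le y\max(2x,P)$. This is trivial if $\varphi\le0$. If $\varphi>0$, every entry has $1-a_i\ge\varphi/2$, and $a_i/(1-a_i)=h_i+f_i/(1-a_i)$. Thus
$$1+\frac{\mu-1}y<G\le1+\mu\eta+\frac{2(1-\varphi)}\varphi.$$
Subtracting $1$ and multiplying by $xy\varphi$ gives $Z<y\big(P\varphi+2x(1-\varphi)\big)$, which proves the claim. Three cases remain.

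- **$P\le2x$.** Then $E\ge2y^2+P(t+\eta-2)$. This is nonnegative if $t\ge2$. If $t<2$, then $P(t+\eta-2)\ge t\eta(\eta-2y)\ge-ty^2\ge-2y^2$.
- **$P>2x$ and $P\ge1$.** Then $t\ge1\ge\eta$, so $t+\eta\ge1+P$. Hence $E\ge y(2-P)+P(P-1)\ge0$.
- **$2x<P<1$.** Then $y>1/2$ and $t+\eta\ge2\sqrt P$. Hence $E\ge y(2-P)+2P(\sqrt P-1)>\frac12-\frac8{27}>0$. ∎
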